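\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\MC}{\mathfrak{M}_C}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}

\title[Definable Envelopes of Solvable Subgroups]{Definable Envelopes of Solvable Subgroups of Groups with Chain Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a metabelian subgroup of a group with bounded chains of centralizers need not lie in a definable solvable subgroup, which answers a question of Alt\i nel and Baginski. In a sufficiently saturated group with NIP, we show that every metabelian subgroup lies in a definable subgroup of derived length at most $3$, and that this bound is optimal. If the group is also pseudofinite, every solvable subgroup lies in a definable subgroup of the same derived length. The proofs rest on an analogue for NIP groups of Willis's tidy subgroups.
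\end{abstract}

\maketitle

\section{Introduction}

Model theory has little access to an arbitrary subgroup $H$ of a group $G$ until $H$ has been placed inside a definable subgroup with similar properties. Such a subgroup is called a {\bf definable envelope} of $H$. In a stable group, every nilpotent or solvable subgroup has an envelope of the same nilpotence class or derived length \cite[Theorem 3.17]{Poizat}. The reason is that intersections of uniformly definable subgroups satisfy the descending chain condition.

This chain condition has two standard weakenings. Group theorists impose it only on centralizers: a group is $\MC$ if all its chains of centralizers are finite. Model theorists pass from stable groups to groups without the independence property, or groups with {\bf NIP}. In these groups infinite chains may occur, but by a lemma of Baldwin and Saxl \cite{BS} every finite intersection of uniformly definable subgroups is an intersection of boundedly many of them.

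For nilpotent subgroups, either hypothesis is enough. Alt\i nel and Baginski \cite{AB} constructed envelopes of the same nilpotence class in $\MC$ groups. For groups with NIP, where one must allow parameters from an elementary extension, this was done by Shelah \cite{Shelah} in the abelian case and by de Aldama \cite{Aldama} in general.

Solvable subgroups have been more difficult in both settings. Alt\i nel and Baginski end their article by asking whether their theorem has a solvable analogue. Under NIP, de Aldama found an envelope of the same derived length for a solvable subgroup which is {\em normal} in the saturated group. Milliet \cite{Milliet1} took up the problem of removing normality, and obtained envelopes which are externally definable or type-definable, but not definable; see \cite[Fact 3.64]{Chernikov} for a recent summary. The theorem of Hempel and Onshuus \cite{HO} on solvable subgroups in NTP$_2$ theories also assumes normality.

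Our main theorem answers the question of Alt\i nel and Baginski in the negative. It also shows that de Aldama's theorem is false without normality, and it gives two positive results which need no normality. An elementary extension is {\em sufficiently saturated} for $H$ if it is $\kappa$-saturated for some uncountable $\kappa>|H|$.

\begin{maintheorem}\
\begin{enumerate}
\item There is an $\MC$ group with a normal metabelian subgroup which lies in no definable solvable subgroup. There is also an $\MC$ group with a two-generator solvable subgroup which lies in no definable solvable subgroup of any elementary extension. In both groups, the centralizers of nontrivial elements are abelian.
\item Let $G$ have NIP and let $H\leq G$ be metabelian. In any sufficiently saturated elementary extension of $G$, the group $H$ lies in a definable solvable subgroup of derived length at most $3$. The bound $3$ cannot be lowered.
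\item Let $G$ have NIP, and suppose that every definable submonoid of $G$ is a subgroup, as is the case when $G$ is pseudofinite, periodic or stable. Let $H\leq G$ be solvable. In any sufficiently saturated elementary extension of $G$, the group $H$ lies in a definable solvable subgroup of the same derived length.
\end{enumerate}
\end{maintheorem}

We do not settle whether subgroups of derived length $3$ or more have solvable envelopes in an arbitrary group with NIP.

The obstacle in (2) and (3) is that an envelope $K$ of the derived subgroup $H'$ need not be normalized by $H$, and the finite intersections of its $H$-conjugates may descend forever. We control such chains by a factorization. If $G$ has NIP and $K$ is definable, then there is an $n$ such that for every $t\in G$ the subgroup $J=K\cap K^t\cap\dots\cap K^{t^n}$ satisfies
\[
J=(J\cap J^{t^{-1}})(J\cap J^t).
\]
This is Theorem \ref{tidy}. It is modeled on the first step of Willis's construction of tidy subgroups in totally disconnected locally compact groups \cite{Willis}. Willis's argument depends on the finiteness of the indices involved. Our indices may be infinite, and we use instead a version of the Baldwin--Saxl lemma for products of two subgroups. To pass from one element $t$ to all of $H$, we adapt a geometric argument of Bieri and Strebel \cite{BiSt}.

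From model theory we need only saturation and ultraproducts; \cite{Simon} is a general reference for NIP. Section \ref{prelim} contains two lemmas about abstract groups. Section \ref{mc} proves part (1). Section \ref{tidysec} establishes the factorization, and Section \ref{envelopes} uses it to prove parts (2) and (3) and some corollaries.

\section{Preliminaries}\label{prelim}

We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. The derived subgroup of $H$ is $H'$, and $H$ is metabelian if $H''=1$. Centralizers and normalizers are denoted by $C_G(X)$ and $N_G(X)$. If the elements of $X$ commute with one another, then $C_G(C_G(X))$ is an abelian subgroup containing $X$. If a group is generated by two abelian subgroups $U$ and $V$, then its derived subgroup is $[U,V]$.

Definable always means definable with parameters. A family of subgroups of $G$ is {\bf uniformly definable} if there is one formula $\phi(x,\overline y)$ such that every member has the form $\phi(G,\overline a)$. In Section \ref{mc} the language is that of groups. In the later sections $G$ may carry additional structure.

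The first lemma is due to Mal'cev. We include a short proof.

\begin{lem}{\bf \cite{Malcev}}\label{malcev}
Let $F$ be a free group and $R\lhd F$, with $F/R$ torsion-free. Then the centralizer of every nontrivial element of $G=F/R'$ is abelian.
\end{lem}
\begin{proof}
The relation module $A=R/R'$ embeds in a free $\Z[F/R]$-module \cite[II.5.4]{Brown}, and an element of infinite order fixes no nonzero vector of a free module. Hence $C_G(a)=A$ for $1\neq a\in A$, while for $g\notin A$ the group $C=C_G(g)$ meets $A$ trivially.

Let $E\to C$ be any surjection with abelian kernel, and let $F_1$ be the preimage of $CA$ in $F$. As $F_1$ is free, the map $F_1\to CA/A\cong C$ lifts to $E$. The lift kills $R'$, so it induces a map $CA\to E$, whose restriction to $C$ splits the extension. Thus $C$ has cohomological dimension at most $1$, and is free by the Stallings--Swan theorem \cite{Swan}. Its center contains $g$, so it is cyclic.
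\end{proof}

For a subgroup $K\leq G$, an element $t\in G$ and integers $i\leq j$, we put
\[
K_t[i,j]=\bigcap_{i\leq k\leq j}K^{t^k}.
\]

\begin{defn}
Let $T$ be an abelian subgroup of $G$, and let $\cJ$ be a family of subgroups of $G$ closed under finite intersections and under conjugation by $T$. A pair $(a,b)\in T^2$ {\bf splits} $\cJ$ if
\[
J=(J\cap J^{a^{-1}})(J\cap J^{b})\quad\text{for every }J\in\cJ.
\]
\end{defn}

We require the factorization for a whole family because it can then be iterated.

\begin{lem}\label{split}
Let $T$ and $\cJ$ be as in the definition.
\begin{enumerate}
\item For each $c\in T$, the sets $\{a\mid (a,c)\text{ splits }\cJ\}$ and $\{b\mid (c,b)\text{ splits }\cJ\}$ are submonoids of $T$.
\item If $(s,s)$ splits $\cJ$, then $J=J_s[-m,0]\,J_s[0,m]$ for all $J\in\cJ$ and $m\geq0$.
\item In the situation of $(2)$, every subgroup which is normalized by $s$ and contains $J_s[-m,m]$ also contains $J$.
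\end{enumerate}
\end{lem}
\begin{proof}
Both sets in (1) contain $1$. Suppose that $(c,b)$ and $(c,b')$ split $\cJ$, and let $J\in\cJ$. Applying the second splitting to $J\cap J^b\in\cJ$ gives
\[
J\cap J^b\subseteq (J\cap J^{c^{-1}})(J\cap J^{bb'}).
\]
Substituting this in $J=(J\cap J^{c^{-1}})(J\cap J^b)$ shows that $(c,bb')$ splits $\cJ$. The other set is treated symmetrically.

For (2), the splitting of $J_s[0,m]$ reads $J_s[0,m]=J_s[-1,m]\,J_s[0,m+1]$. By induction on $m$, we get $J=J_s[-1,0]\,J_s[0,m]$ for all $J\in\cJ$. Applied to $J_s[-k,0]$, this says that $J_s[-k,0]=J_s[-k-1,0]\,J_s[-k,m]$. By induction on $k$, we get $J=J_s[-k,0]\,J_s[0,m]$ for all $k$.

For (3), write $J=J_s[-2m,0]\,J_s[0,2m]$. The two factors are the conjugates of $J_s[-m,m]$ by $s^{-m}$ and $s^m$.
\end{proof}

\section{Bounded chains of centralizers and solvable subgroups}\label{mc}

If the centralizers of the nontrivial elements of $G$ are abelian, then every centralizer other than $1$ and $G$ is a maximal abelian subgroup. Chains of centralizers then have at most three terms, which is the least possible for a nonabelian group. Nevertheless, Lemma \ref{malcev} shows that any torsion-free group is the quotient of such a group by an abelian normal subgroup. Both of our counterexamples come from a suitable choice of this quotient.

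\begin{thm}\label{counter1}
There is a countable group $G$, in which the centralizers of nontrivial elements are abelian, with a normal metabelian subgroup $H$ that lies in no definable solvable subgroup of $G$.
\end{thm}
\begin{proof}
We use Milnor's reduced free groups \cite{Milnor}. Take the free ring $\Z\langle x_1,\dots,x_m\rangle$ modulo the monomials with a repeated letter, and let $Q_m$ be the group of units generated by the elements $1+x_i$. This group is torsion-free, since the lowest nonconstant homogeneous term of $u^k$ is $k$ times that of $u$. The ideal generated by $x_1$ has square zero, so the normal closure $A_m$ of $1+x_1$ in $Q_m$ is abelian.

If $u$ and $v$ each lie in an ideal generated by one letter, then $[1+u,1+v]=1+uv-vu$. So for $m\geq2^k$, the $k$th derived subgroup of $Q_m$ has an element in which the monomial $x_1\cdots x_{2^k}$ has coefficient $1$. The derived lengths of the $Q_m$ therefore tend to infinity.

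Let $F$ be free on $\{a_{m,i}\mid 1\leq i\leq m<\omega\}$. Map it onto $\bigoplus_m Q_m$ by sending $a_{m,i}$ to $1+x_i\in Q_m$, and let $R$ be the kernel. Lemma \ref{malcev} applies to $G=F/R'$. The preimage $H$ of $\bigoplus_m A_m$ in $G$ is normal and metabelian.

Let $D$ be a definable subgroup containing $H$. Its parameters involve only the generators $a_{m,i}$ with $m\leq m_0$, for some $m_0$. Fix $m>m_0$. Each permutation of $a_{m,1},\dots,a_{m,m}$ preserves $R$, and so induces an automorphism of $G$ fixing the parameters. This automorphism preserves $D$. Since $D$ contains the image of $a_{m,1}$, it contains the images of all the $a_{m,i}$. Thus $D$ has a subgroup mapping onto $Q_m$ for every $m>m_0$, and is not solvable.
\end{proof}

The next example persists in all elementary extensions.

\begin{thm}\label{counter2}
There is a nonsolvable group $G$, in which the centralizers of nontrivial elements are abelian, with a two-generator subgroup $H$ of derived length at most $3$ that lies in no proper definable subgroup of any elementary extension of $G$.
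\end{thm}
\begin{proof}
We use Baumslag's finitely presented covers of $\Z\wr\Z$ \cite{Baumslag}. Let $F$ be free on $a$ and $t$, write $a_i=a^{t^i}$, and let $R_n$ be the normal closure of $[a_0,a_1],\dots,[a_0,a_n]$. Then $F/R_n=W_n\rtimes\langle t\rangle$, where
\[
W_n=\langle\, a_i\ (i\in\Z)\mid [a_i,a_j]=1\text{ for }|i-j|\leq n\,\rangle.
\]
The right-angled Artin group $W_n$ is torsion-free and retracts onto the free group on $a_0$ and $a_{n+1}$. So Lemma \ref{malcev} applies to $G_n=F/R_n'$, and $G_n$ is not solvable. Both properties pass to a nonprincipal ultraproduct $G$ of the $G_n$.

Let $H$ be the image of the diagonal map $F\to G$. The union $R$ of the $R_n$ contains $F''$, because $F/R=\Z\wr\Z$. Hence $F'''\leq R'=\bigcup_nR_n'$, and $H'''=1$.

For each formula $\phi(x,\overline y)$, a first-order property of $(a,t)$ says that every subgroup defined by an instance of $\phi$ and containing $a$ and $t$ is the whole group. This holds in every $G_n$, so it holds in $G$ and in its elementary extensions.
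\end{proof}

The derived length $3$ is the least possible here. If $H$ is a finitely generated metabelian subgroup of an $\MC$ group $G$, then $A=C_G(C_G(H'))$ is definable, abelian and normalized by $H$. The double centralizer of the generators of $H$ in $N_G(A)/A$ then yields a metabelian envelope.

\section{The Baldwin--Saxl condition and tidy subgroups}\label{tidysec}

\begin{defn}
A group $G$ has {\bf NIP} if for every formula $\psi(\overline x,\overline y)$ there is an $n$ for which one cannot find tuples $\overline a_1,\dots,\overline a_n$ and $\overline c_I$, for $I\subseteq\{1,\dots,n\}$, such that $\psi(\overline c_I,\overline a_i)$ holds exactly when $i\in I$.
\end{defn}

Throughout this section $G$ has NIP. The argument of Baldwin and Saxl multiplies elements in a fixed order, and it never requires the factors on the left and those on the right to lie in the same subgroup. It therefore proves the following.

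\begin{lem}\label{ordered}
For every uniformly definable family $\cF$ of subgroups there is an $n\geq2$ with the following property. Let $X_i,Y_i\in\cF$ and $c_i\in G$ for $1\leq i\leq n$, and suppose that $c_j\in X_i$ whenever $j<i$ and $c_j\in Y_i$ whenever $j>i$. Then $c_i\in X_iY_i$ for some $i$.
\end{lem}
\begin{proof}
Suppose that $c_i\notin X_iY_i$ for all $i$. For $I\subseteq\{1,\dots,n\}$, let $c_I$ be the product of the $c_j$ with $j\in I$, in increasing order. If $i\notin I$, then $c_I\in X_iY_i$. If $i\in I$, then $c_I$ lies in the double coset $X_ic_iY_i$, which is disjoint from $X_iY_i$. The complements of the sets $X_iY_i$ are defined by instances of one formula, so NIP bounds $n$.
\end{proof}

\begin{cor}{\bf \cite{BS}}\label{baldwinsaxl}
With $\cF$ and $n$ as above, among any $n$ members of $\cF$ one contains the intersection of the others. Hence the finite intersections of members of $\cF$ form a uniformly definable family.
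\end{cor}
\begin{proof}
If this fails for $K_1,\dots,K_n$, choose $c_i\in\bigcap_{j\neq i}K_j\setminus K_i$ and take $X_i=Y_i=K_i$.
\end{proof}

Call a family of subgroups {\bf closed} if it is closed under conjugation and finite intersections, and has the form $\{\phi(G,\overline a)\mid \overline a\in P\}$ with $P$ definable. Every uniformly definable family lies in a closed one. Indeed, take all conjugates of all subgroups defined by instances of the given formula, and then their $n$-fold intersections. Since a bound on the derived length is a first-order condition, such a bound can be preserved in this process.

\begin{thm}\label{tidy}
Let $\cF$ be a closed family, and let $n$ be given by Lemma \ref{ordered}. For $t\in G$, put
\[
\cF_t=\{K_t[0,n]\mid K\in\cF\}.
\]
Then $\cF_t$ is closed under finite intersections and under conjugation by $C_G(t)$, and every $J\in\cF_t$ satisfies $J=(J\cap J^{t^{-1}})(J\cap J^t)$.
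\end{thm}
\begin{proof}
The closure properties are inherited from $\cF$. Let $K\in\cF$, and omit the subscript $t$. We must show that every $g\in K[0,n]$ lies in $K[-1,n]\,K[0,n+1]$. For $1\leq i\leq n$, put
\[
c_i=g^{t^i},\qquad X_i=K[i-1,n],\qquad Y_i=K[n,n+i+1].
\]
The element $c_j$ lies in $K[j,n+j]$. This group is contained in $X_i$ if $j<i$, and in $Y_i$ if $j>i$. By Lemma \ref{ordered}, $c_i\in X_iY_i$ for some $i$. Conjugating by $t^{-i}$, we obtain
\[
g=xy,\qquad x\in K[-1,n-i],\qquad y\in K[n-i,n+1].
\]
Now $x=gy^{-1}\in K[n-i,n]$, so $x\in K[-1,n]$. Likewise $y=x^{-1}g\in K[0,n-i]$, so $y\in K[0,n+1]$.
\end{proof}

By Lemma \ref{split}, every pair of positive powers of $t$ splits $\cF_t$. The powers of $t$ do not usually form a definable set, but they can be replaced by one.

\begin{prop}\label{monoid}
Let $\cF$ be a closed family and $t\in G$. There is a submonoid $S$ of the abelian group $T=C_G(C_G(t))$ such that $t\in S$ and every pair in $S^2$ splits $\cF_t$. It is definable, uniformly in $t$.
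\end{prop}
\begin{proof}
The relation ``$(a,b)$ splits $\cF_t$'' is definable, uniformly in $t$, because the parameters of $\cF$ range over a definable set. Put
\[
S_1=\{a\in T\mid (a,t)\text{ splits }\cF_t\},\qquad
S_2=\{b\in T\mid (a,b)\text{ splits }\cF_t\text{ for all }a\in S_1\}.
\]
These are submonoids by Lemma \ref{split}(1). We have $t\in S_1$ by Theorem \ref{tidy}, and $t\in S_2$ by the definition of $S_1$. Take $S=S_1\cap S_2$.
\end{proof}

The last lemma of this section shows that one element can do the work of a finitely generated group. The exceptional directions in its proof are analogous to the complement of the Bieri--Strebel invariant, and the compactness argument is the one in \cite{BiSt}; see also \cite{BL}. The role of NIP is to make the set of exceptional directions finite.

\begin{lem}\label{generic}
Let $H\leq G$ be finitely generated, and let $K$ be a definable subgroup containing $H'$. There exist $t\in H$ and a finite intersection $L$ of $H$-conjugates of $K$ such that every $H$-conjugate of $K$ contains $L_t[-m,m]$ for some $m$.
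\end{lem}
\begin{proof}
Fix a surjection $\Z^k\to H/H'$ with $k\geq2$. Every $H$-conjugate of $K$ contains $H'$, so $\Z^k$ acts transitively on these conjugates. Write $K_x$ for the image of $K$ under $x\in\Z^k$. Call a unit vector $\chi\in\mathbb{R}^k$ {\em good} if there is a finite nonempty $\Phi\subseteq\Z^k$ such that
\[
\chi\cdot f<0\ \text{ for all }f\in\Phi,\qquad\text{and}\qquad\bigcap_{f\in\Phi}K_f\leq K.
\]
The second condition implies that $\bigcap_{f\in\Phi}K_{x+f}\leq K_x$ for every $x$.

We claim that all but finitely many unit vectors are good. Let $n$ be given by Corollary \ref{baldwinsaxl} for the conjugates of $K$, and let $\chi_1,\dots,\chi_n$ be distinct unit vectors. Then $\chi_i\cdot(\chi_j-\chi_i)<0$ for $j\neq i$. If $r$ is large and $x_i$ is a lattice point nearest to $r\chi_i$, we still have $\chi_i\cdot(x_j-x_i)<0$ for $j\neq i$. Some $K_{x_i}$ contains the intersection of the other $K_{x_j}$, and then $\chi_i$ is good. This proves the claim.

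Choose a nonzero $z\in\Z^k$ which is orthogonal to none of the exceptional vectors, and let $t\in H$ represent its image in $H/H'$. Let $\pi$ be the orthogonal projection onto $z^\perp$. The unit sphere of $z^\perp$ is compact and consists of good vectors. So there exist $\varepsilon>0$ and finitely many sets $\Phi$ as above such that, for each unit vector $\chi\in z^\perp$, one of these sets satisfies $\chi\cdot f\leq-\varepsilon$ for all $f\in\Phi$. Let $\rho$ bound $|f|^2$ on all these sets.

Suppose that $|\pi(x)|>\rho/(2\varepsilon)$, and take the set $\Phi$ belonging to $\chi=\pi(x)/|\pi(x)|$. For all $f\in\Phi$,
\[
|\pi(x+f)|^2\leq|\pi(x)|^2-2\varepsilon|\pi(x)|+\rho<|\pi(x)|^2.
\]
By induction on the integer $|z|^2|\pi(x)|^2$, every $K_x$ contains a finite intersection of groups $K_y$ with $|\pi(y)|\leq\rho/(2\varepsilon)$. Such points $y$ lie in finitely many cosets of $\Z z$. Let $L$ be the intersection of the $K_y$ over a set of representatives of these cosets.
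\end{proof}

\section{Definable envelopes in groups with NIP}\label{envelopes}

We shall construct envelopes of finitely generated subgroups uniformly, and then apply compactness. The next lemma records the two standard steps of this method, which go back to \cite{Shelah, Aldama}.

\begin{lem}\label{standard}
Let $G$ have NIP and let $\cF$ be a uniformly definable family of subgroups of derived length at most $\ell$, given by a formula $\phi$.
\begin{enumerate}
\item There is a uniformly definable family $\cF^+$ of subgroups of derived length at most $\ell+1$ with the following property: if $H$ is finitely generated and $H'\leq E\in\cF$ with $H\leq N_G(E)$, then $H$ lies in a member of $\cF^+$.
\item If every finitely generated subgroup of $H$ lies in a member of $\cF$, and $G$ is $|H|^+$-saturated, then $H$ lies in a subgroup $\phi(G,\overline a)$ of derived length at most $\ell$.
\end{enumerate}
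\end{lem}
\begin{proof}
For (1), let $C/E$ be the centralizer of $HE/E$ in $N_G(E)/E$. Then $C$ is a finite intersection of subgroups $\{x\in N_G(E)\mid[x,h]\in E\}$, so it is uniformly definable by Corollary \ref{baldwinsaxl}. Take the preimage of the center of $C/E$. For (2), the conditions on $\overline a$ form a finitely satisfiable type over $H$.
\end{proof}

We can now prove part (3) of the Main Theorem. Its hypothesis on submonoids is expressed by a scheme of first-order sentences. It holds in periodic groups, and hence in pseudofinite ones. It also holds in stable groups, since a definable submonoid $S$ with a noninvertible element $t$ gives a strictly descending chain $S\supset tS\supset t^2S\supset\cdots$.

\begin{thm}\label{pseudofinite}
Let $G$ have NIP, and suppose that every definable submonoid of $G$ is a subgroup. Let $H\leq G$ be solvable. In any sufficiently saturated elementary extension of $G$, the group $H$ lies in a definable solvable subgroup of the same derived length.
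\end{thm}
\begin{proof}
Replace $G$ by the extension. Let $\cF$ be a closed family and $t\in G$. The monoid of Proposition \ref{monoid} contains $t^{-1}$, so both $(t^{-1},t)$ and $(t,t^{-1})$ split $\cF_t$. For $J\in\cF_t$, this says that $J=J\cap J^t=J\cap J^{t^{-1}}$. Thus $t$ normalizes every member of $\cF_t$.

We show by induction on $\ell$ that there is a uniformly definable family of subgroups of derived length at most $\ell$ such that each finitely generated subgroup of derived length at most $\ell$ lies in a member. The theorem then follows from Lemma \ref{standard}(2). The case $\ell=0$ is trivial.

Assume the statement for $\ell$. By Lemma \ref{standard}(2), there is a closed family $\cF$ of subgroups of derived length at most $\ell$ such that each countable subgroup of derived length at most $\ell$ lies in a member. Let $P=\langle t_1,\dots,t_k\rangle$ have derived length at most $\ell+1$, and choose $K_0\in\cF$ containing $P'$. With $n$ as in Theorem \ref{tidy}, put
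\[
K_j=(K_{j-1})_{t_j}[0,n]\qquad(1\leq j\leq k).
\]
Each $K_j$ belongs to $\cF$, contains $P'$ and is normalized by $t_j$. The group $P$ acts on the subgroups containing $P'$ through its abelian quotient $P/P'$. So if $t_i$ normalizes $K_{j-1}$, it normalizes all $P$-conjugates of $K_{j-1}$, and hence $K_j$. It follows that $P$ normalizes $K_k$, and Lemma \ref{standard}(1) completes the induction.
\end{proof}

Without the hypothesis on submonoids, $t$ may expand one factor of $J$ and contract the other. We then cannot shrink $J$ to a definable invariant subgroup, so we enlarge it to the group generated by its conjugates. Distant conjugates of an abelian $J$ need not commute. The next proposition shows that this costs only one step in the derived series.

\begin{prop}\label{twostep}
Let $G$ be an $\aleph_1$-saturated group with NIP, let $B$ be a definable abelian subgroup, and let $s\in G$. Suppose that $B=B_s[-m,0]\,B_s[0,m]$ for all $m\geq0$. Then $L=\langle B^{s^i}\mid i\in\Z\rangle$ is metabelian, and $L'$ is generated by the commutators $[x,y]$ with $x,y\in\bigcup_iB^{s^i}$.
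\end{prop}
\begin{proof}
We omit the subscript $s$. Put
\[
U_i=\bigcap_{k\geq i}B^{s^k},\qquad V_i=\bigcap_{k\leq i}B^{s^k}.
\]
The $U_i$ increase with $i$, the $V_i$ decrease, and conjugation by $s$ raises the indices by one. By the hypothesis and saturation, $B=V_0U_0$. Hence $L$ is generated by the abelian subgroups $U=\bigcup_iU_i$ and $V=\bigcup_iV_i$, and $L'=[U,V]$. This proves the last assertion.

We next show that
\begin{equation}\label{factor}
L\subseteq C_G(V_0)\,C_G(U_0).
\end{equation}
By Corollary \ref{baldwinsaxl}, the centralizers of all the groups $B[i,j]$ lie in one closed family. Let $n$ be the corresponding integer in Theorem \ref{tidy}. An element $g\in L$ lies in $\langle B^{s^i}\mid |i|\leq m\rangle$ for some $m$, and so centralizes $B[-m,m]$. Put $K=C_G(B[-m-n,m])$. Then $g\in K[0,n]$. By Theorem \ref{tidy} and Lemma \ref{split}(2),
\[
g\in K[-m,n]\,K[0,n+m].
\]
The first factor lies in $K^{s^{-m}}=C_G(B[-2m-n,0])\leq C_G(V_0)$. The second lies in $K^{s^{m+n}}=C_G(B[0,2m+n])\leq C_G(U_0)$. This proves \eqref{factor}.

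Write $g\in L$ as $xy$ with $x\in C_G(V_0)$ and $y\in C_G(U_0)$. Since $U_0$ and $V_0$ lie in $B$,
\[
[U_0,V_0^g]=[U_0,V_0^y]=[U_0,V_0]^y=1.
\]
Let bars denote normal closures in $L$. We have shown that $[\overline U_0,\overline V_0]=1$. As $s$ normalizes $L$, it follows that
\begin{equation}\label{commute}
[\overline U_i,\overline V_j]=1\quad\text{whenever }i\leq j.
\end{equation}

Finally, let $g,h\in L'=[U,V]$. For some $m\geq1$, both lie in $\overline U_m\cap\overline V_{-m}$. Their conjugates $g_i$ and $h_i$ by $s^{2mi}$ lie in $\overline U_{(2i+1)m}\cap\overline V_{(2i-1)m}$. By \eqref{commute}, $g_j\in C_G(h_i)$ whenever $j\neq i$. Lemma \ref{ordered}, with $X_i=Y_i=C_G(h_i)$, gives an $i$ for which $g_i\in C_G(h_i)$. Hence $g$ and $h$ commute.
\end{proof}

The group $L$ need not be definable. We remedy this with the monoid of Proposition \ref{monoid}.

\begin{prop}\label{cyclic}
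Let $G$ be an $\aleph_1$-saturated group with NIP and let $\cA$ be a closed family of abelian subgroups. There is a uniformly definable family $\cE$ of metabelian subgroups such that, for all $t\in G$ and $B\in\cA_t$, some member of $\cE$ contains $B$ and is normalized by $t$.
\end{prop}
\begin{proof}
Let $S$ be the monoid given by Proposition \ref{monoid} for $\cA$ and $t$. It is commutative, so $SS^{-1}$ is a definable abelian group containing $t$. The sets
\[
X=\bigcup_{u\in SS^{-1}}B^u,\qquad Y=\{[x,y]\mid x,y\in X\}
\]
are definable and invariant under conjugation by $t$.

Let $u_1,\dots,u_k\in SS^{-1}$. Choose $v\in S$ such that every $a_j=u_jv$ lies in $S$, and put $s=a_1\cdots a_k$. Then $b_j=sa_j^{-1}$ also lies in $S$. Let $\widetilde B=B^{v^{-1}}\in\cA_t$. Since $(a_j,b_j)$ splits $\cA_t$,
\[
B^{u_j}\subseteq B^{u_ja_j^{-1}}B^{u_jb_j}=\widetilde B\,\widetilde B^s .
\]
Since $(s,s)$ splits $\cA_t$, Lemma \ref{split}(2) shows that Proposition \ref{twostep} applies to $\widetilde B$ and $s$. All the groups $\widetilde B^{s^i}$ lie in $X$. Thus every finite subset of $X$ lies in a metabelian subgroup of $\langle X\rangle$ whose derived subgroup is generated by elements of $Y$. Consequently $\langle X\rangle$ is metabelian and $\langle X\rangle'=\langle Y\rangle$.

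The definable subgroup $M=C_G(C_G(Y))$ is therefore abelian, contains $\langle X\rangle'$, and is normalized by $X$ and by $t$. Let $E/M$ be the double centralizer of the image of $X$ in $N_G(M)/M$. Then $E$ is metabelian, contains $B$, and is normalized by $t$. The formulas defining $S$, $X$, $Y$, $M$ and $E$ do not depend on $t$ or $B$, except through their parameters.
\end{proof}

This brings us to the envelope in part (2) of the Main Theorem.

\begin{thm}\label{metabelian}
Let $G$ have NIP and let $H\leq G$ be metabelian. In any sufficiently saturated elementary extension of $G$, the group $H$ lies in a definable solvable subgroup of derived length at most $3$.
\end{thm}
\begin{proof}
Replace $G$ by the extension. By Lemma \ref{standard}(2), it suffices to treat finitely generated $H$, provided that the resulting envelopes are uniformly definable.

Applying both parts of Lemma \ref{standard}, starting from the family $\{1\}$, we find a closed family $\cA$ of abelian subgroups such that every countable abelian subgroup lies in a member of $\cA$. Let $n$ and $\cE$ be given for $\cA$ by Theorem \ref{tidy} and Proposition \ref{cyclic}.

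Let $H$ be finitely generated and metabelian, and choose $K\in\cA$ containing $H'$. Let $t$ and $L$ be given by Lemma \ref{generic}, and put $B=L_t[0,n]\in\cA_t$. For $h\in H$, the group $B^h$ is a finite intersection of $H$-conjugates of $K$. Since $B\leq L$, we conclude that
\begin{equation}\label{window}
B^h\text{ contains }H'\text{ and contains }B_t[-m,m]\text{ for some }m.
\end{equation}

Choose $E\in\cE$ containing $B$ and normalized by $t$. Let $\cC$ be the set of all $G$-conjugates of $E$ which contain $B$ and are normalized by $t$, and let $E^*$ be their intersection. Thus $x\in E^*$ if and only if
\[
\forall g\,\big((B\leq E^g\wedge E^{gt}=E^g)\rightarrow x\in E^g\big).
\]
So $E^*$ is a metabelian subgroup containing $H'$, and it is uniformly definable as $H$ varies.

We claim that $H$ normalizes $E^*$. Let $E_1\in\cC$ and $h\in H$. The group $E_1^h$ contains $B^h$, and hence $H'$. It is normalized by $t^h\in tH'$, and therefore by $t$. By \eqref{window} it contains some $B_t[-m,m]$, so by Lemma \ref{split}(3) it contains $B$. Thus $E_1^h\in\cC$. Hence $H$ permutes $\cC$, which proves the claim.

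Lemma \ref{standard}(1), applied to the family of the groups $E^*$, now gives uniformly definable envelopes of derived length at most $3$.
\end{proof}

It remains to show that the derived length can really increase. The example is a $p$-adic Heisenberg group, taken modulo a compact central subgroup and extended by a torus.

\begin{prop}\label{sharp}
There is a group with NIP having a two-generator metabelian subgroup which lies in no definable metabelian subgroup of any elementary extension.
\end{prop}
\begin{proof}
Let $N=\Q_p\times\Q_p\times(\Q_p/\Z_p)$, with multiplication
\[
(x,y,z)(x',y',z')=(x+x',\ y+y',\ z+z'+xy').
\]
Two such elements commute exactly when $xy'-x'y\in\Z_p$. Let $\lambda\in\Q_p^\times$ act by $(x,y,z)\mapsto(\lambda x,\lambda^{-1}y,z)$. The group $N\rtimes\Q_p^\times$ is interpretable in the field $\Q_p$, which has NIP (see \cite{Simon}).

Let $t=p\in\Q_p^\times$ and $a_n=(p^n,p^n,0)$. Then $a_n$ commutes with $a_n^{t^i}$ exactly when $p^{2n}(p^i-p^{-i})\in\Z_p$, that is, when $|i|\leq2n$. On the other hand, the first two coordinates $x$ and $y$ of $b=[a_n,t]$ are nonzero. For large $j$ we have $xy(p^j-p^{-j})\notin\Z_p$, so $b$ does not commute with $b^{t^j}$. Hence no metabelian subgroup contains both $a_n$ and $t$.

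Let $a$ be the class of $(a_n)$ in a nonprincipal ultrapower. The conjugates of $a$ by the powers of $t$ commute, so $\langle a,t\rangle$ is metabelian. For each formula $\phi$, the first-order statement that no instance of $\phi$ defines a metabelian subgroup containing $a$ and $t$ holds in the ultrapower, and so in all its elementary extensions.
\end{proof}

The Main Theorem is now proved. When $H$ is finitely generated, the existence of suitable parameters is a first-order property of the generators, so the envelopes of Theorems \ref{pseudofinite} and \ref{metabelian} can be found in $G$ itself. This has a consequence that does not mention definable subgroups. Say that a tuple is {\bf $\ell$-solvable up to radius $r$} if the law defining derived length at most $\ell$ holds whenever its variables are replaced by words of length at most $r$ in the tuple.

\begin{cor}\label{local}
Let $k$ and $\ell$ be positive integers.
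\begin{enumerate}
\item If $G$ has NIP, there is an $r$ such that every $k$-tuple in $G$ which is $2$-solvable up to radius $r$ generates a solvable group of derived length at most $3$.
\item Let $\mathfrak X$ be a class of finite groups all of whose ultraproducts have NIP. There is an $r$ such that every $k$-tuple in a member of $\mathfrak X$ which is $\ell$-solvable up to radius $r$ generates a solvable group of derived length at most $\ell$.
\end{enumerate}
\end{cor}
\begin{proof}
Otherwise, choose a counterexample for each $r$ and form a nonprincipal ultraproduct. The resulting tuple generates a group of derived length at most $2$ in case (1), and at most $\ell$ in case (2). It lies in a definable subgroup of derived length at most $3$ or $\ell$ respectively, by Theorem \ref{metabelian} or Theorem \ref{pseudofinite}. By \L o\'s's theorem the same is true of almost all the counterexamples, a contradiction.
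\end{proof}

The groups $F/R_n$ in the proof of Theorem \ref{counter2} show that no such principle holds for arbitrary groups.

When both chain conditions are present, our theorem combines with that of Alt\i nel and Baginski.

\begin{cor}
Let $G$ be an $\MC$ group with NIP, and let $H\leq G$ have $H''$ nilpotent. Then $H$ lies in a definable solvable subgroup of any sufficiently saturated elementary extension of $G$.
\end{cor}
\begin{proof}
By the Main Theorem of \cite{AB}, $H''$ lies in a definable nilpotent subgroup $E$ of $G$ which is normalized by $N_G(H'')$, and so by $H$. The group $N_G(E)/E$, with its induced structure, has NIP. Apply Theorem \ref{metabelian} to its metabelian subgroup $HE/E$.
\end{proof}

Nothing in Section \ref{tidysec} requires the subgroups to be abelian. Commutativity is used essentially in Proposition \ref{twostep}, where each element of $L$ must centralize some $B_s[-m,m]$, and we have found no substitute for this when $B$ is merely solvable. The following question therefore remains open:

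\medskip

{\em In a sufficiently saturated group with NIP, does every solvable subgroup of derived length $3$ lie in a definable solvable subgroup?}

\end{document}
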